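\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=17cm, totalheight=25cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\D{\partial}
\def\de{\delta}
\def\eps{\epsilon}
\def\si{\sigma}
\def\Si{\Sigma}
\def\Om{\Omega}
\def\HH{{\mathcal H}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\hv}{hvol}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dv}{div}

\title{On the topology of 3-orbifolds which are locally collapsed\\
with respect to scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

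\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove the collapsing theorem for 3-orbifolds with scalar curvature
in place of sectional curvature and without bounds on derivatives of the curvature.
If every point of a closed 3-orbifold without bad 2-suborbifolds is the center
of a ball, of any radius $r$, with $\scal\geq-6r^{-2}$ and volume at most $10^{-20}r^3$,
then the orbifold is a connected sum of spherical, flat and graph orbifolds.
Integral curvature bounds suffice, and mean convex toric boundary is allowed.
We also localize Perelman's volume inequality to balls
and determine the sharp threshold at which hyperbolic pieces can appear.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the topology of Riemannian 3-orbifolds
in which every point is the center of a ball of small normalized volume.
The collapsing theorems used in the proof of geometrization
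show that such an orbifold has no hyperbolic piece,
provided that the sectional curvature is bounded below at the scale of each ball.
Our main result (Theorem~\ref{thm:main}) is that only the {\em scalar} curvature matters.
Let $O$ be a compact 3-orbifold without bad 2-suborbifolds, orientable or not,
which is closed or has mean convex toric boundary.
Suppose that for every $x\in O$ there is some $r>0$ with
\[
\vol B(x,r)\leq10^{-20}r^3
\qquad\hbox{and}\qquad
r\int_{B(x,r)}\scal_-^2\leq1 ,
\]
where $\scal_-=\max(-\scal,0)$.
Then $O$ can be decomposed by surgery into spherical, flat and graph orbifolds.

We also find out how much volume is needed to carry a hyperbolic piece $Z$.
If $O$ is closed and $\scal\geq-6$, then for every $r>0$
\[
\sup_{x\in O}\vol B(x,r)\geq
\min\Bigl\{10^{-20}r^3,\ 10^{-20}r,\ \frac{r}{r+10^4}\vol Z\Bigr\}
\]
(Theorem~\ref{thm:balls}).
The first two terms have the optimal order, and the third is asymptotically sharp.
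It follows that sufficient collapse at a 1-Lipschitz scale rules out hyperbolic pieces
as soon as the integrals of $(\scal_-/6)^{3/2}$ over the balls
are bounded by a constant less than
the volume $0.0195\ldots$ of the smallest hyperbolic 3-orbifold (Theorem~\ref{thm:sharp}).
Neither this number nor the exponent $3/2$ can be improved.

The collapsing theorem for manifolds with a lower sectional curvature bound
was formulated by Perelman \cite{Pe}; proofs are in \cite{SY}, \cite{BBBMP}, \cite{MT} and \cite{KLa}.
Its orbifold version is due to Faessler \cite{Fa} and,
for orientable orbifolds, independently to Kleiner and Lott \cite[Prop.~9.7]{KLb}.
Both assume control on derivatives of the curvature tensor,
and their volume constants come from compactness arguments.
Theorem~\ref{thm:main} contains the closed and the boundary case of the main result of \cite{Fa}.
For scalar curvature, the estimates known to us involve the {\em whole} space.
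These are Perelman's inequality $\vol M\geq v_3\|M\|$ for closed 3-manifolds with $\scal\geq-6$
\cite{Pe}, its extension to minimal boundary by Agol, Storm and Thurston \cite{AST},
and the bound for the simplicial volume by $\int_M\scal_-^{n/2}$ in the recent preprint \cite{OA}.
They do not address collapsed spaces of large total volume.
Guth's curvature free estimate \cite{Gu} concerns balls in the universal cover.
To our knowledge, the theorems above are new also for manifolds.

We use the Geometrization Theorem and Perelman's inequality.
Thus, unlike the earlier collapsing theorems, ours is not a step towards geometrization.
Some input of this kind is to be expected,
since the main result implies the Poincar\'e Conjecture for manifolds with $\scal\geq0$.

\medskip

A scalar curvature bound provides no local models,
and collapsed balls may have large fundamental groups.
We therefore do not try to describe them.
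Instead we repeatedly cut off small regions along spheres and tori
and double the remainder, until almost no volume is left.

In section 2 we show that cutting and doubling
cannot decrease the volume of the largest hyperbolic piece.

In section 3 we construct the cuts.
They are weighted $\mu$-bubbles as in \cite{Gr} and \cite{CL};
successive cuts along such surfaces also occur in \cite{CL}.
We bound their Euler characteristic by the volume which a nested family of them sweeps out.
This is in the spirit of Stern's level set formula \cite{St},
and the normal speed of an ordered family of $\mu$-bubbles is used in a similar way in \cite{OA}.
The regions to be removed are selected by a variant
of Papasoglu's method of minimal separating sets \cite{Pa}.

Section 4 contains the iteration and the proof of the main result.
The sharp estimates are derived in section 5.

\section{Hyperbolic pieces of 3-orbifolds}

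\subsection{Orbifolds and their manifold covers}

Our terminology is that of \cite[sec.~2]{Fa}.
In particular, a {\em surgery} splits a 3-orbifold along two-sided spherical 2-suborbifolds
and caps them off with discal 3-orbifolds.
A {\em graph orbifold} is one which splits along toric 2-suborbifolds
into Seifert orbifolds and orbifolds with toric fibrations.

By a {\em $G$-manifold} we mean a compact orientable Riemannian 3-manifold $M$,
possibly disconnected and with boundary,
with an isometric action of a finite group $G$ which is free on a dense open subset.
The action may reverse orientation.
We put $\mu=\vol/|G|$ and use the same letter for the image of this measure in $M/G$,
which is the Riemannian measure of the quotient orbifold.

\begin{lem}
\label{lem:verygood}
A compact connected Riemannian 3-orbifold $O$ without bad 2-suborbifolds
is the quotient $M/G$ of a connected $G$-manifold.
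\end{lem}
\begin{proof}
For orientable $O$ this is \cite[Cor.~1.3]{BLP}.
In general it therefore suffices to show that the orientation cover $\hat O$
has no bad 2-suborbifold; one then passes to a regular finite cover of $O$.
We use the exchange argument for PL least area surfaces \cite{JR1}.

If the claim fails, the manifold $|\hat O|$ contains a {\em bad sphere},
i.e.\ an embedded sphere meeting the singular graph $\Gamma$ transversally,
in one point or in two points of different orders.
Triangulate $|\hat O|$ so that $\Gamma$ is a subcomplex and the deck involution $\tau$ is simplicial.
Compressing a bad sphere along a disc disjoint from $\Gamma$ leaves a bad component,
and a bad sphere never meets the same edge of $\Gamma$ twice.
So bad spheres can be normalized.
Among the normal bad spheres with the fewest singular points let $S$ have least PL area.

Suppose that $S$ and $\tau S$ are distinct and intersect.
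By the Meeks--Yau trick, as in \cite{JR1}, it suffices to treat transverse intersections.
Consider the discs in $S$ or $\tau S$ which are bounded by an intersection curve
and contain at most one singular point, and let $D$ be one of least area.
It is innermost. Say $D\subset\tau S$, and let $\D D$ divide $S$ into $D'$ and $D''$.
If each of these has at most one singular point, then both have at least the area of $D$,
and one of $D\cup D'$, $D\cup D''$ is bad and has no more singular points than $S$.
If $D''$ has two singular points, then $D$ has none,
since otherwise $D\cup D'$ would be a bad sphere with just one.
Then $D\cup D''$ is bad, and $D'$ has at least the area of $D$.
In both cases, rounding off and normalizing the new sphere contradicts the choice of $S$.
Hence $\tau S$ equals $S$ or is disjoint from it,
and $S$ or a parallel copy projects to a bad 2-suborbifold of $O$.
\end{proof}

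\subsection{Splittings along spheres and tori}

Let $P$ be a compact orientable 3-manifold whose boundary consists of spheres and tori.
By the Geometrization Theorem \cite{Pe}, \cite{MT},
it can be split along spheres and incompressible tori
into components which, after capping off all boundary spheres,
are Seifert fibered or have hyperbolic interior of finite volume.
The latter are the {\em hyperbolic pieces}; their curvature is normalized to be $-1$.
We identify a hyperbolic piece $Z$ with the conjugacy class of $\pi_1Z$
in the fundamental group of its component of $P$.
By the uniqueness of the prime and JSJ decompositions,
the set $\HH(P)$ of these classes does not depend on the splitting.
Diffeomorphisms of $P$ act on it and preserve volumes.
We put $\hv P=\sum_{Z\in\HH(P)}\vol Z$.
This number is proportional to the simplicial volume of the capped off manifold \cite{So},
and so it does not increase under Dehn filling \cite[Prop.~6.5.2]{Th}.

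If $P$ is a $G$-manifold, we define
\[
m(P,G)=\max_{\mathcal O}\frac1{|G|}\sum_{Z\in{\mathcal O}}\vol Z
\ \leq\ \frac{\hv P}{|G|},
\]
where $\mathcal O$ runs through the $G$-orbits in $\HH(P)$, and $m(P,G)=0$ if there are none.
For a disjoint union of invariant parts, $m$ is the maximum of their values.

The double $DP$ is a $(G\times\Z_2)$-manifold.
Each component of $P$ is a punctured connected sum of closed prime manifolds, solid tori,
and irreducible manifolds with incompressible boundary.
Under doubling, the punctures and the solid tori contribute only summands $S^2\times S^1$,
and incompressible boundary tori remain incompressible.
Hence $\HH(DP)$ consists of two copies of $\HH(P)$, and
\begin{equation}
\label{eq:mdouble}
m(DP,G\times\Z_2)=m(P,G).
\end{equation}

\begin{lem}[Monotonicity]
\label{lem:mono}
Let $P$ arise from a closed $G$-manifold $M$ by splitting along an invariant family
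of disjoint spheres and tori, which may be compressible.
Then $m(M,G)\leq m(P,G)$.
\end{lem}
\begin{proof}
We claim that for every $Z\in\HH(M)$ there is exactly one $Z'\in\HH(P)$
such that $\pi_1Z$ is conjugate into the image of $\pi_1Z'$,
and that $\vol Z'$ is at least the total volume of the pieces $Z$ assigned to it.
The map $Z\mapsto Z'$ is then equivariant, and the lemma follows.

For the claim we may forget $G$ and assume that $M$ is connected.
Enlarge the family by a splitting of $P$ as above, and let $P_a$ be the resulting components.
The group $\pi_1M$ acts on the tree dual to the lifted family in the universal cover.
The vertex stabilizers are the conjugates of the images of the groups $\pi_1P_a$,
and the edge stabilizers are abelian.
As $\pi_1Z$ is not abelian, it fixes at most one vertex. This gives uniqueness.

If a torus of the family has a compression disc in some $P_a$, compress it to a sphere.
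This cuts $P_a$ along a nonseparating disc, which removes a solid torus summand
and preserves $\hv$.
To the component on the other side, possibly the same one, it attaches a 2-handle,
which is a Dehn filling up to a puncture.
Neither operation increases $\hv$ or the image of the fundamental group.
After finitely many steps we have components $P_a'$ with incompressible boundary tori,
and $\HH(M)$ is the disjoint union of the sets $\HH(P_a')$.
The groups of the pieces in $\HH(P_a')$ are conjugate into the image of $\pi_1P_a$,
and their total volume is $\hv P_a'\leq\hv P_a$.
In particular, if there is such a piece, then $P_a$ is a punctured hyperbolic piece of $P$.
\end{proof}

The following proposition collects known facts.

\begin{prop}
\label{prop:geom}
Let $M$ be a $G$-manifold whose boundary is empty or consists of tori.
Then $O=M/G$ can be decomposed by surgery into components which are spherical, are flat,
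or split along toric 2-suborbifolds into Seifert orbifolds, orbifolds with toric fibrations
and hyperbolic orbifolds of finite volume.
The hyperbolic ones correspond to the $G$-orbits in $\HH(M)$,
and the largest of their volumes is $m(M,G)$.
\end{prop}
\begin{proof}
There is an invariant family of spheres splitting $M$ into punctured irreducible manifolds,
and the action extends over the caps.
In the components which are not geometric, the JSJ tori can be chosen invariant;
see \cite{JR2} and \cite{MS}.
A surface whose sides are exchanged is replaced by two parallel copies.
Finite group actions on closed geometric manifolds and on hyperbolic manifolds of finite volume
preserve a geometric structure \cite{MS}, \cite{DL}.
A closed geometric orbifold which is not spherical, flat or hyperbolic
is Seifert or has a toric fibration.
Finally, an action on a Seifert manifold with boundary preserves a Seifert fibration
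or, in the case of $T^2\times[0,1]$, a product structure \cite{MS}.
Now pass to the quotient.
\end{proof}

These hyperbolic orbifolds are the {\em hyperbolic pieces of $O$}.
If there are none, $O$ is decomposed by surgery into spherical, flat and graph orbifolds.
By \cite{GM} and \cite{MM}, the least volume of a complete hyperbolic 3-orbifold is
\[
v_{\min}=0.0195\ldots,
\]
and it is attained by a closed orbifold.
So $O$ has no hyperbolic piece if $m(M,G)<v_{\min}$.

\section{Cutting under a spectral bound for scalar curvature}

\subsection{Potentials and doubles}

Pointwise curvature bounds will not survive our cuts, but the following condition will.
We write $H=\dv\nu$ for the mean curvature of a boundary with outward normal $\nu$.

\begin{defn}[Potential]
A continuous invariant function $V\geq0$ on a $G$-manifold $N$ is a {\em potential} if
\[
Q_{N,V}(f):=\int_N\bigl(4|\nabla f|^2+(\scal+V)f^2\bigr)+2\int_{\D N}Hf^2\geq0
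\qquad\hbox{for all }f\in H^1(N).
\]
\end{defn}

For instance, $\scal_-$ is a potential if $H\geq0$.
The next lemma is a version of the smoothing arguments in \cite{Mi} and \cite{AST}
in which $H$ may change sign.

\begin{lem}[Doubling]
\label{lem:double}
Let $V$ be a potential on $N$, let $\pi:DN\to N$ be the folding map and let $\eta>0$.
Then $DN$ has a smooth $(G\times\Z_2)$-invariant metric for which
$\pi$ is $(1+\eta)$-Lipschitz, $\pi_*\mu_{DN}\leq(1+\eta)\mu_N$,
and $V\circ\pi+\eta$ is a potential.
\end{lem}
\begin{proof}
Near $\D N$ write the metric as $dt^2+\gamma_t$, where $t\geq0$ is the distance from $\D N$.
Fix a smooth even convex function $a>0$ on $\R$ with $a(t)=|t|$ for $|t|\geq1$,
and put $a_\eps(t)=\eps a(t/\eps)$.
On the doubled collar use the metric $g_\eps=dt^2+\gamma_{a_\eps(t)}$.
These metrics are smooth and invariant, and they converge uniformly to the doubled metric
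as $\eps\to0$. This gives the first two assertions.

The scalar curvature of $g_\eps$ equals that of the slice minus $2\D_tH_t+H_t^2+|A_t|^2$,
where $A_t$ and $H_t$ are the second fundamental form and mean curvature of the slice
with respect to $\D_t$. Hence
\[
\scal_{g_\eps}=2a_\eps''(t)H+O(1)\qquad\hbox{for }|t|\leq\eps .
\]
The measure $a_\eps''\,dt$ has mass 2 and is supported in $[-\eps,\eps]$.
For $t$ in this interval,
$\int_{\D N}|f(\cdot,t)^2-f(\cdot,0)^2|\leq C\sqrt\eps\,\|f\|_{H^1}^2$.
Let $Q_\eps$ be the form $Q_{DN,V\circ\pi}$ of $g_\eps$,
and let $Q(f)\geq0$ be the sum of the values of $Q_{N,V}$ on the two halves of $f$.
It follows that $|Q_\eps(f)-Q(f)|\leq o(1)\|f\|^2_{H^1}$, uniformly in $f$.
By the trace inequality, $\|f\|^2_{H^1}\leq C(Q(f)+\|f\|_{L^2}^2)$.
Thus $Q_\eps(f)\geq-o(1)\|f\|^2_{L^2}$.
\end{proof}

Perelman's inequality states that $\vol M\geq\hv M$
for every closed orientable Riemannian 3-manifold with $\scal\geq-6$;
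see \cite[\S8]{Pe}, \cite[\S93]{KLn} and \cite[\S3]{AST}.

\begin{cor}
\label{cor:perelman}
If $V$ is a potential on a $G$-manifold $P$ whose boundary consists of spheres and tori, then
$m(P,G)\leq\int_P(V/6)^{3/2}\,d\mu$.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:double} and (\ref{eq:mdouble}) we may assume that $P$ is closed.
Let $M$ be a component with $\hv M>0$, and let $Y$ be the Yamabe constant of its conformal class.
By Perelman's inequality the Yamabe metric has negative scalar curvature,
and $Y\leq-6(\hv M)^{2/3}$.
On the other hand,
$\int(8|\nabla f|^2+\scal f^2)\geq-\int Vf^2\geq-\|V\|_{3/2}\|f\|_6^2$,
so $Y\geq-\|V\|_{3/2}$.
Thus $\hv M\leq\int_M(V/6)^{3/2}$. Sum over the components and divide by $|G|$.
\end{proof}

\subsection{Enclosing spheres and tori}

\begin{prop}[Cutting]
\label{prop:cut}
Let $M$ be a closed $G$-manifold with potential $V$, let $\de>0$ and put $W=V+10^3\de^{-2}$.
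Let $K_1,\dots,K_l$ be invariant compact subsets
whose open $\de$-neighborhoods $U_i$ are pairwise disjoint and satisfy
\begin{equation}
\label{eq:small}
\de\int_{U_i\setminus K_i}W^2\,d\mu\leq50 .
\end{equation}
Then for $0<\eta\leq50\de^{-2}$ there are invariant compact smooth domains $\Om_i$
with $K_i\subset{\rm int}\,\Om_i$ and $\Om_i\subset U_i$,
and a continuous invariant function $0\leq E\leq950\de^{-2}$
vanishing outside $\bigcup_i(U_i\setminus K_i)$, such that:

(i) Every component of $\D\Om_i$ is a sphere or a torus.

(ii) $V+E+\eta$, and hence also $W$, is a potential on each $\Om_i$
and on $N=M\setminus\bigcup_i{\rm int}\,\Om_i$.
\end{prop}
\begin{proof}
Choose a smooth invariant $V'$ with $V\leq V'\leq V+\eta$.
Take a positive first eigenfunction of $-4\Delta+\scal+V'$ on each component,
average over $G$, and write the result as $e^{\phi/2}$.
Then $\phi$ is invariant and
\begin{equation}
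\label{eq:weight}
\scal+V'\geq2\Delta\phi+|\nabla\phi|^2 .
\end{equation}
We construct each $\Om_i$ separately and drop the index.

\medskip\noindent{\em Step 1: A family of bubbles.}
Choose a smooth invariant $\rho:M\to[0,1]$ with $|\nabla\rho|\leq2/\de$
which equals $0$ near $K$ and $1$ near $M\setminus U$.
For $\theta\in(0,\frac\pi2)$ and $|t|\leq b:=8\pi/\de$ put
\[
h=b\tan\bigl(\theta(1-2\rho)\bigr),\qquad h_t=h+t .
\]
Then $|\nabla h|\leq\frac14(b^2+h^2)$ and $h^2\leq2h_t^2+2b^2$. Hence
\begin{equation}
\label{eq:error}
E_t:=\bigl(2|\nabla h|-h_t^2\bigr)_+\leq\tfrac32b^2<950\de^{-2},
\end{equation}
and $E_t$ vanishes outside $U\setminus K$.
Let $\Per$ denote perimeter with weight $e^\phi$, and let $\Om_t$ minimize
\[
F_t(A)=\Per(A)-\int_Ah_te^\phi
\]
among all sets $A\subset M$ of finite perimeter.
Minimizers exist and are smooth domains, see \cite{Ma}. Their boundaries satisfy
\begin{equation}
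\label{eq:EL}
H+\D_\nu\phi=h_t .
\end{equation}

Let $K'\subset\{\rho=0\}$ be a compact smooth neighborhood of $K$,
and extend its outward normal to a vector field $X$ with $|X|\leq1$.
For any $A$,
\[
\Per(A\cup K')-\Per(A)\leq\Per(K')-\Per(A\cap K')\leq\int_{K'\setminus A}\dv(e^\phi X).
\]
If $\theta$ is close to $\frac\pi2$, then $h_te^\phi>\dv(e^\phi X)$ on $K'$ for all $t$,
so every minimizer contains $K'$.
The same argument for complements shows that every minimizer lies in $U$.
We fix such a $\theta$, for which moreover $h_t<0$ near $M\setminus U$.

For $s<t$, the inequality $\Per(A\cap B)+\Per(A\cup B)\leq\Per(A)+\Per(B)$ gives
\[
F_s(\Om_s\cap\Om_t)+F_t(\Om_s\cup\Om_t)
\leq F_s(\Om_s)+F_t(\Om_t)-(t-s)\int_{\Om_s\setminus\Om_t}e^\phi .
\]
Thus $\Om_s\subset\Om_t$ for any choice of minimizers.
The function $\Phi(t)=\int_{\Om_t}W^2d\mu$ is therefore monotone,
and by (\ref{eq:small}) it is differentiable at some $t\in(-b,b)$ with
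\begin{equation}
\label{eq:speed}
\Phi'(t)\leq\frac{50}{2b\de}=\frac{50}{16\pi}.
\end{equation}
Every minimizer of $F_t$ lies between $\Om_s$ and $\Om_{s'}$ for $s<t<s'$.
Since $\Phi$ is continuous at $t$, the minimizer is unique, and so it is invariant.
We put $\Om=\Om_t$ and $\Si=\D\Om$.
The function $E$ in the proposition is the sum over $i$ of the functions $E_t$.

\medskip\noindent{\em Step 2: The normal speed.}
As $s\searrow t$, we have $\Om_s\to\Om$ in measure.
These sets are almost minimizers of perimeter with uniform constants.
By the regularity theory for such sets \cite[Part III]{Ma} and Schauder estimates,
$\D\Om_s$ is for $s$ near $t$ the normal graph of a function $\psi_s\geq0$ on $\Si$,
and $\psi_s\to0$ smoothly.
Subtracting the equations (\ref{eq:EL}) gives $J_s\psi_s=s-t$,
with linear elliptic operators $J_s$ whose coefficients converge smoothly to those of
\[
J\psi=-\Delta_\Si\psi-\langle\nabla_\Si\phi,\nabla_\Si\psi\rangle+q\psi,
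\qquad
q=-|A|^2-\Ric(\nu,\nu)+\nabla^2\phi(\nu,\nu)-\D_\nu h .
\]
Here $A$ is the second fundamental form of $\Si$.
As $\Phi'(t)$ is finite, the functions $\psi_s/(s-t)$ are bounded in $L^1$.
By elliptic estimates they subconverge in $C^2$ to a function $\psi\geq0$ with
\[
J\psi=1,\qquad \frac1{|G|}\int_\Si W^2\psi=\Phi'(t).
\]
At a zero of $\psi$ we would have $J\psi\leq0$, so $\psi>0$.

\medskip\noindent{\em Step 3: Proof of (i).}
Let $K_\Si$ be the Gauss curvature. We have
\[
2\bigl(|A|^2+\Ric(\nu,\nu)\bigr)=\scal-2K_\Si+H^2+|A|^2,\qquad
\nabla^2\phi(\nu,\nu)=\Delta\phi-\Delta_\Si\phi-H\D_\nu\phi .
\]
Together with (\ref{eq:weight}), (\ref{eq:EL}) and (\ref{eq:error}) this yields
\begin{align*}
q&\leq K_\Si-\Delta_\Si\phi-\tfrac12|\nabla_\Si\phi|^2
+\tfrac12\bigl(V'-(H+\D_\nu\phi)^2+2|\nabla h|\bigr)\\
&\leq K_\Si-\Delta_\Si\phi-\tfrac12|\nabla_\Si\phi|^2+\tfrac12W .
\end{align*}
Divide $J\psi=1$ by $\psi$ and integrate over a union $\Si'$ of components of $\Si$:
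\[
\int_{\Si'}\frac1\psi
=\int_{\Si'}\bigl(q-|\nabla_\Si\log\psi|^2-\langle\nabla_\Si\phi,\nabla_\Si\log\psi\rangle\bigr)
\leq\int_{\Si'}\bigl(q+\tfrac14|\nabla_\Si\phi|^2\bigr)
\leq2\pi\chi(\Si')+\int_{\Si'}\frac W2 .
\]
Since $\frac W2-\frac1\psi\leq\frac1{16}W^2\psi$, it follows from (\ref{eq:speed}) that
\begin{equation}
\label{eq:euler}
-\frac{\chi(\Si')}{|G|}\leq\frac{\Phi'(t)}{32\pi}\leq\frac{50}{512\pi^2}<\frac1{84}.
\end{equation}
Let $\Si'$ be the orbit of a component $\Si_0$.
An element of $G$ which fixes $\Si_0$ pointwise also preserves $\nu$.
It is then the identity on a component of $M$, hence trivial.
So $\chi(\Si')/|G|$ is the Euler characteristic of the closed 2-orbifold $\Si'/G$.
If it were negative, it would be at most $-\frac1{84}$, contradicting (\ref{eq:euler}).
As $\Si_0$ is orientable, it is a sphere or a torus.

\medskip\noindent{\em Step 4: Proof of (ii).}
Let $f$ be smooth and put $Y=\nabla f-\frac12f\nabla\phi$.
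Integration by parts, (\ref{eq:weight}) and (\ref{eq:EL}) give
\begin{equation}
\label{eq:ground}
Q_{\Om,V'}(f)\geq4\int_\Om|Y|^2+2\int_\Si h_tf^2 .
\end{equation}
Let $\xi\geq0$ be a Lipschitz function.
The inequality $F_t(\Om)\leq F_t(\Om\setminus\{\xi>c\})$ implies for almost every $c>0$ that
\[
\int_{\Si\cap\{\xi>c\}}e^\phi\leq\int_{\Om\cap\{\xi=c\}}e^\phi+\int_{\Om\cap\{\xi>c\}}h_te^\phi .
\]
Integrating over $c$ with the coarea formula, we get
$\int_\Si\xi e^\phi\leq\int_\Om(|\nabla\xi|+h_t\xi)e^\phi$.
We apply this to $\xi=kf^2e^{-\phi}$ with $k=\max(-h_t,0)$ and obtain
\begin{align*}
2\int_\Si kf^2
&\leq\int_\Om\bigl(2|\nabla k|f^2+4k|f||Y|-2k^2f^2\bigr)\\
&\leq\int_{\Om\cap\{k>0\}}\bigl(4|Y|^2+(2|\nabla k|-k^2)f^2\bigr)
\leq\int_{\Om\cap\{k>0\}}\bigl(4|Y|^2+E_tf^2\bigr).
\end{align*}
With (\ref{eq:ground}) this shows that $V'+E$ is a potential on $\Om$.

On $N$ the outward normal is $-\nu$,
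so (\ref{eq:ground}) holds with one boundary term $-2\int_\Si h_tf^2$ for each $i$.
Comparing $\Om$ with $\Om\cup\{\xi>c\}$ gives
$\int_\Si\xi e^\phi\leq\int_{M\setminus\Om}(|\nabla\xi|-h_t\xi)e^\phi$.
The same computation with $k=\max(h_t,0)$ bounds $2\int_\Si kf^2$
by the integral of $4|Y|^2+E_tf^2$ over $\{k>0\}\setminus\Om\subset U\cap N$.
These sets are disjoint for different $i$.
So the estimates can be added, and $V'+E$ is a potential on $N$.
\end{proof}

\subsection{Separated clusters}

The sets $K_i$ will be supplied by the following lemma.
It needs no doubling property of the measure,
and its conclusion holds in each ball, not merely on average.

\begin{lem}
\label{lem:cluster}
Let $\mu$ be a finite Borel measure on a compact metric space $X$,
let $Y\subset X$ and $s,\eta>0$, and put $\de=s/800$.
There are finitely many compact sets $K_i\subset X$ whose open $\de$-neighborhoods
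are pairwise disjoint and lie in balls $B(y_i,s)$ with $y_i\in Y$, such that
\[
\mu\Bigl(B(y,s/2)\setminus\bigcup_iK_i\Bigr)\leq\frac1{200}\mu(B(y,s))+\eta
\qquad\hbox{for all }y\in Y.
\]
\end{lem}
\begin{proof}
Consider all finite families of compact sets with mutual distances $\geq2\de$,
each of which lies in a closed ball of radius $s-2\de$ centered in $Y$.
Choose one whose union $K$ has measure within $\eta$ of the supremum.
Let $y\in Y$.
One of the 200 disjoint annuli $R=\{t<d(y,\cdot)<t+2\de\}$
with $t=\frac s2+2j\de$, $0\leq j<200$, has $\mu(R)\leq\frac1{200}\mu(B(y,s))$.
The sets $\{d(y,\cdot)\leq t\}$ and $K_i\setminus B(y,t+2\de)$ form another such family.
Its union has measure at least $\mu(K)+\mu(B(y,s/2)\setminus K)-\mu(R)$,
and at most $\mu(K)+\eta$.
\end{proof}

\section{Locally collapsed 3-orbifolds have no hyperbolic pieces}

\subsection{Statement of the main result}

\begin{thm}
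\label{thm:main}
Let $O$ be a compact connected Riemannian 3-orbifold without bad 2-suborbifolds
whose boundary is empty, or toric with $H\geq0$.
Suppose that for every $x\in O$ there is $r=r(x)>0$ such that
\[
\vol B(x,r)\leq10^{-20}r^3
\qquad\hbox{and}\qquad
r\int_{B(x,r)}\scal_-^2\leq1 .
\]
Then $O$ has no hyperbolic piece,
and it can be decomposed by surgery into spherical, flat and graph orbifolds.
\end{thm}

\begin{rem}
The second inequality follows from the first if $\scal\geq-10^{10}r^{-2}$ on $B(x,r)$,
and in particular if $\sec\geq-r^{-2}$ there.
So the theorem applies to the $(v,-1)$-collapsed orbifolds of \cite[sec.~4.1]{Fa}
for $v\leq10^{-20}$, without the curvature control assumed there.
It also applies to those of \cite[sec.~5]{Fa},
because their almost cuspidal ends have strictly convex toric boundary.
Orbifolds with $\sec\geq0$, which form a separate alternative in \cite{Fa},
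are covered by taking $r$ large.
\end{rem}

In view of Lemma~\ref{lem:verygood} and Proposition~\ref{prop:geom},
the theorem is the case $V=\scal_-$ of the following statement.

\begin{prop}
\label{prop:main}
Let $M$ be a $G$-manifold with potential $V$ whose boundary is empty or consists of tori.
Suppose that every point of $X=M/G$ is the center of a ball $B$ of some radius $r$ with
$\mu(B)\leq10^{-20}r^3$ and $r\int_BV^2d\mu\leq1$.
Then $m(M,G)\leq10^{-3}$, and hence $m(M,G)=0$.
\end{prop}

\subsection{Cutting and doubling at all scales}

We now prove Proposition~\ref{prop:main}. We may assume that $X$ is connected.

Cover $X$ by finitely many of the half balls $B(x,r(x)/2)$.
For each $y\in X$ select one containing it,
and let $s(y)$ be the power of 2 in $(r(x)/4,r(x)/2]$.
The function $s$ takes finitely many values, and
\begin{equation}
\label{eq:start}
\mu(B(y,s(y)))\leq64\cdot10^{-20}s(y)^3,\qquad
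s(y)\int_{B(y,s(y))}V^2d\mu\leq\tfrac12 .
\end{equation}
Put $s_k=2^{-k}\max s$.
We construct closed $G_k$-manifolds $M_k$ and invariant maps $p_k:M_k\to X$, $k\geq0$.
Write $\mu_k$ for the image of $\vol_{M_k}/|G_k|$ under $p_k$.
All balls below are taken in $X$.
We require:
\begin{itemize}
\item[(a)] For some $\lambda_k<\frac32$, the map $p_k$ is $\lambda_k$-Lipschitz and $\mu_k\leq\lambda_k\mu$.
\item[(b)] $V\circ p_k+10^9s_k^{-2}$ is a potential on $M_k$.
\item[(c)] If $s(y)=2^js_k$ with $j\geq0$, then $\mu_k(B(y,s_k))\leq10^{-18}\,100^{-j}s(y)^3$.
\item[(d)] $m(M,G)\leq\max\{m(M_k,G_k),10^{-3}\}$.
\end{itemize}
Note that (c) for $j=0$ follows from (a) and (\ref{eq:start}).
So by Lemma~\ref{lem:double} and (\ref{eq:mdouble})
we can start with $M_0=DM$ and $G_0=G\times\Z_2$.

\medskip\noindent{\em The inductive step.}
Let $Y=\{y:s(y)\geq s_k\}$ and $W=V+3.56\cdot10^9s_k^{-2}$.
For $y\in Y$, properties (a) and (c) and (\ref{eq:start}) give
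\begin{equation}
\label{eq:active}
\mu_k(B(y,s_k))\leq10^{-18}s_k^3,\qquad
s_k\int_{B(y,s_k)}W^2d\mu_k\leq2\cdot\tfrac34+2\cdot3.56^2<27 .
\end{equation}
Apply Lemma~\ref{lem:cluster} to $\mu_k$, $Y$, $s_k$ and a small $\eta$,
and put $\de=s_k/1600$.
By (a), the $\de$-neighborhoods in $M_k$ of the sets $p_k^{-1}(K_i)$
are disjoint and are mapped into the balls $B(y_i,s_k)$.
Since $10^3\de^{-2}=2.56\cdot10^9s_k^{-2}$,
the function which Proposition~\ref{prop:cut} associates to the potential (b) is $W\circ p_k$,
and (\ref{eq:small}) follows from (\ref{eq:active}).
Hence $M_k$ splits along spheres and tori into invariant domains $\Om_i$ and a remainder $N$,
and $W\circ p_k$ is a potential on each of them.

By Corollary~\ref{cor:perelman}, H\"older's inequality and (\ref{eq:active}),
\[
m(\Om_i,G_k)\leq\int_{B(y_i,s_k)}(W/6)^{3/2}d\mu_k
\leq6^{-3/2}\,27^{3/4}\,(10^{-18})^{1/4}<10^{-3}.
\]
So Lemma~\ref{lem:mono} gives $m(M_k,G_k)\leq\max\{m(N,G_k),10^{-3}\}$.

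Let $M_{k+1}=DN$ with the metric of Lemma~\ref{lem:double},
$G_{k+1}=G_k\times\Z_2$ and $p_{k+1}=p_k\circ\pi$.
Then (d) holds by (\ref{eq:mdouble}).
If $\eta$ is small, then (a) holds, and so does (b),
because $3.56\cdot10^9s_k^{-2}<10^9s_{k+1}^{-2}$.
Finally, $p_k(N)$ avoids the sets $K_i$. Therefore
\[
\mu_{k+1}(B(y,s_{k+1}))\leq(1+\eta)\Bigl(\frac1{200}\mu_k(B(y,s_k))+\eta\Bigr)
\qquad\hbox{for }y\in Y.
\]
As $s$ takes finitely many values, this gives (c) for $j\geq1$ if $\eta$ is small.

\medskip\noindent{\em Conclusion.}
Let $C$ denote constants which may depend on $M$, $V$ and $s$, but not on $k$.
For large $k$ we have $Y=X$, and then $\mu_k(B(y,s_k))\leq C\,100^{-k}$ for all $y$ by (c).
The fixed compact orbifold $X$ is covered by $C\,8^k$ balls of radius $s_k$,
and the potential in (b) is at most $C\,4^k$.
By Corollary~\ref{cor:perelman},
\[
m(M_k,G_k)\leq C\,8^k\mu_k(X)\leq C\,(64/100)^k\longrightarrow0 .
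\]
Now (d) gives $m(M,G)\leq10^{-3}<v_{\min}$.
This proves Proposition~\ref{prop:main} and Theorem~\ref{thm:main}.
\qed

\section{The sharp threshold for hyperbolic pieces}

In this section $O$ is a closed connected Riemannian 3-orbifold without bad 2-suborbifolds.

\subsection{Volumes of balls}

\begin{thm}
\label{thm:balls}
Suppose that $\scal\geq-6$ or, more generally,
that the lowest eigenvalue of $-4\Delta+\scal$ on $O$ is at least $-6$.
If $Z$ is a hyperbolic piece of $O$, then for every $r>0$
\[
\sup_{x\in O}\vol B(x,r)\geq
\min\Bigl\{10^{-20}r^3,\ 10^{-20}r,\ \frac{r}{r+10^4}\vol Z\Bigr\}.
\]
\end{thm}
\begin{proof}
Write $O=M/G$.
The first eigenfunction on $M$ is invariant, so the constant 6 is a potential.
For $r\leq1$ the assertion follows from Proposition~\ref{prop:main}.
For $r\geq1$ it follows from this claim:

\smallskip
{\em Let $M$ be a closed $G$-manifold with potential 6, let $r\geq1$ and $0<v\leq10^{-20}r$.
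If all $r$-balls in $M/G$ have volume at most $v$, then $m(M,G)\leq(1+10^4/r)v$.}
\smallskip

We may assume that $M/G$ is connected.
If $r\leq10^5$, then $36rv\leq1$ and Proposition~\ref{prop:main} gives $m(M,G)=0$.
So it suffices to deduce the claim for $r>10^5$ from the claim for $r/3$.

Apply Lemma~\ref{lem:cluster} with $X=Y=M/G$, $s=r$ and a small $\eta$.
Here $\de=r/800>100$.
For each $i$, the $\de$-neighborhood of $K_i$ has volume at most $v$
and contains at least $\de/200$ disjoint shells $\{100j<d(\cdot,K_i)<100(j+1)\}$.
One of them has volume at most $1.6\cdot10^5v/r$.
Replace $K_i$ by the corresponding set $\{d(\cdot,K_i)\leq100j\}$.
Proposition~\ref{prop:cut} applies to the preimages of these sets in $M$,
with 100 in place of $\de$, because $100\cdot6.1^2\cdot1.6\cdot10^5v/r\leq50$.
The resulting function $E$ is less than $0.1$ and vanishes outside the chosen shells.
Each $\Om_i$ projects into an $r$-ball, and $(6.1/6)^{3/2}<1.03$.
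So for small $\eta$, Corollary~\ref{cor:perelman} gives
\[
m(\Om_i,G)\leq(1+\eta)^{3/2}\bigl(v+0.03\cdot1.6\cdot10^5v/r\bigr)\leq(1+10^4/r)v .
\]
Double the remainder $N$ by Lemma~\ref{lem:double}, so that $6.2$ is a potential,
and multiply the metric tensor by $6.2/6$.
Now 6 is a potential.
For small $\eta$, every ball of radius $r/3$ in $DN/(G\times\Z_2)$
is mapped into a ball of radius $r/2$ in $M/G$, and its image avoids the $K_i$.
Its volume is thus at most
\[
(6.2/6)^{3/2}(1+\eta)(v/200+\eta)\leq v/100 .
\]
The claim for $r/3$ and (\ref{eq:mdouble}) give $m(N,G)\leq(1+3\cdot10^4/r)v/100\leq v$.
Lemma~\ref{lem:mono} now yields the claim for $r$.
\end{proof}

\begin{rem}
None of the three terms can be omitted or replaced by one of larger order.
Small balls always have volume about $\frac43\pi r^3$ or less.
In the cyclic covers of a closed fibered hyperbolic 3-manifold,
all $r$-balls have volume at most $Cr$, while $\vol Z$ is unbounded.
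If $O=Z$ is hyperbolic, no ball has volume greater than $\vol Z$.
\end{rem}

\subsection{An extension to the critical integral norm}

The curvature scale of \cite{Fa} is a 1-Lipschitz function.
For scales with this property we can lower the exponent in Theorem~\ref{thm:main} to $3/2$
and obtain the best constant.

\begin{thm}
\label{thm:sharp}
For $0\leq w<w'$ there exists $\kappa=\kappa(w,w')>0$ with the following property.
Suppose that $\si:O\to(0,\infty)$ is 1-Lipschitz and that for all $x\in O$
\[
\vol B(x,\si(x))\leq\kappa\,\si(x)^3
\qquad\hbox{and}\qquad
\int_{B(x,\si(x))}(\scal_-/6)^{3/2}\leq w .
\]
Then every hyperbolic piece of $O$ has volume at most $w'$.
In particular, if $w<v_{\min}$ and $\kappa$ is small in terms of $w$,
then $O$ can be decomposed by surgery into spherical, flat and graph orbifolds.
\end{thm}
\begin{proof}
Fix $w''\in(w,w')$ and $R\geq1$ with $w''<10^{-20}R$ and $(1+10^4/R)w''\leq w'$.
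By Theorem~\ref{thm:balls} it suffices to find a metric with $\scal\geq-6$
all of whose $R$-balls have volume at most $w''$.
We will obtain it by a conformal change of the given metric $g$,
using an estimate of Keller--Osserman type.
Functions on $O=M/G$ are treated as invariant functions on $M$.

Choose a smooth $\tau$ with $\si\leq\tau\leq1.1\si$ and $|\nabla\tau|\leq2$.
Put $L=6R$ and $u_0=(L/\tau)^{1/2}$, so that $|\nabla u_0|\leq u_0/\si$.
Choose a smooth $V\geq\scal_-$ whose $L^{3/2}$-norm on each $B(x,\si(x))$
is at most $6w^{2/3}+\kappa$.
Let $\beta:\R\to[0,1]$ be smooth with $\beta=1$ on $(-\infty,1]$ and $\beta=0$ on $[2,\infty)$.
For large $\Lambda$, the function $u_0$ is a subsolution of
\begin{equation}
\label{eq:pde}
-8\Delta u+6u^5=Vu+\Lambda\beta(u/u_0),
\end{equation}
and large constants are supersolutions.
Monotone iteration gives a smooth invariant solution $u\geq u_0$.
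The metric $g'=u^4g$ has scalar curvature $u^{-5}(-8\Delta u+\scal u)\geq-6$.

Fix $x$ and put $r=\si(x)$.
On $B(x,r/4)$ we have $u^2\geq L/\tau\geq2L/(3r)$,
so this ball contains the $g'$-ball of radius $R$ around $x$.
Let $0\leq\zeta\leq1$ equal 1 on $B(x,r/4)$ and 0 outside $B(x,r/2)$, with $|\nabla\zeta|\leq4/r$.
It remains to show that $I:=\int\zeta^3u^6\leq w''$.

Put $\xi=\zeta^{3/2}$ and $z=(u-2u_0)_+$.
On $\{z>0\}$ we have $\nabla u=\nabla z+2\nabla u_0$, and therefore
\begin{align*}
\langle\nabla u,\nabla(\xi^2z)\rangle
&=|\nabla(\xi z)|^2-z^2|\nabla\xi|^2+2\langle\xi\nabla u_0,\nabla(\xi z)+z\nabla\xi\rangle\\
&\geq-\bigl(z|\nabla\xi|+\xi|\nabla u_0|\bigr)^2
\geq-64r^{-2}\zeta u^2 .
\end{align*}
In the last step we used that $\si\geq r/2$ on $B(x,r/2)$.
Test (\ref{eq:pde}) with $\xi^2z$. The term containing $\Lambda$ drops out, and H\"older's inequality gives
\[
6\int\zeta^3u^5z\leq\int(V+512r^{-2})\zeta u^2
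\leq\bigl(6w^{2/3}+\kappa+512\kappa^{2/3}\bigr)I^{1/3}.
\]
Moreover, $u-z\leq2u_0$ and $\int\zeta^3u_0^6\leq8L^3\kappa$, so
$I-\int\zeta^3u^5z\leq2(8L^3\kappa)^{1/6}I^{5/6}$.
Altogether,
\[
6\leq\bigl(6w^{2/3}+\kappa+512\kappa^{2/3}\bigr)I^{-2/3}+12(8L^3\kappa)^{1/6}I^{-1/6}.
\]
If $\kappa$ is small in terms of $w$ and $w'$, the right hand side is less than 6 for all $I\geq w''$.
Hence $I<w''$.
\end{proof}

\begin{rem}
The last assertion of the theorem fails for $w=v_{\min}$ and every $\kappa>0$:
take the smallest hyperbolic orbifold and a large constant $\si$.
In the same way, the sharp threshold is $2v_{\min}=0.0390\ldots$ for orientable orbifolds \cite{MM},
and the volume $0.9427\ldots$ of the Weeks manifold for orientable manifolds \cite{GMM}.

The exponent is sharp as well.
If a closed hyperbolic orbifold is scaled down and $\si\equiv1$,
then its volume and, for every $p<3/2$, the integral of $\scal_-^p$ tend to zero.

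We do not know whether the Lipschitz condition in Theorem~\ref{thm:sharp} can be dropped,
as it can in Theorem~\ref{thm:main}.
The constant $10^{-20}$ has not been optimized.
\end{rem}

\end{document}
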